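# Sharp thresholds for the Brezis–Nirenberg problem with a logarithmic perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $-\Delta u=u^{2^*-1}+\lambda u+\mu u\log u^2$ with Dirichlet data. Deng, He, Pan and Zhong obtained a ground state for $\mu>0$ and $N\ge4$. We settle the remaining dimension $N=3$: a ground state exists exactly when $\lambda\ge\lambda_*(\mu)$, and it is always accompanied by a second positive solution. For $\mu<0$ and every $N\ge3$, positive solutions exist exactly when $\lambda\le\Lambda(\mu)$. If $N\le5$, there are at least two for every $\lambda<\Lambda(\mu)$. This fails on every star-shaped domain when $N\ge6$, which answers a question of He and Pan in the negative.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain. Put $p=\frac{N+2}{N-2}$ and $2^*=p+1$. We consider

$$-\Delta u=u^p+\lambda u+\mu u\log u^2,\qquad u>0\ \text{ in }\Omega,\qquad u\in H_0^1(\Omega).\tag{P}$$

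Throughout, "solution" means positive solution. Write $\|u\|^2=\int|\nabla u|^2$ and $|u|_q=\|u\|_{L^q}$. Let $\lambda_1$ be the first Dirichlet eigenvalue, $S$ the Sobolev constant, and $\Sigma=\frac1NS^{N/2}$. For $s>0$ set

$$\ell(s)=\lambda s+\mu s\log s^2,\qquad f(s)=f_\lambda(s)=s^p+\ell(s).$$

Extend both functions by zero to $s\le0$, and let $L,F$ be their primitives vanishing at $0$. The energy is

$$I(u)=I_\lambda(u)=\tfrac12\|u\|^2-\int F(u).$$

For $\mu>0$, define

$$\mathcal N=\{u\ne0:\langle I'(u),u\rangle=0\},\qquad c(\lambda)=\inf_{\mathcal N}I.$$

As in [DHPZ], a *ground state* is a solution of energy $c(\lambda)$. This number is also the mountain pass level of $I$.

### Previously known results

**The case $\mu>0$.** The main theorem of Deng, He, Pan and Zhong [DHPZ] gives a ground state for every $\lambda\in\mathbb R$ when $N\ge4$. They do not treat $N=3$, and I know of no later work that settles this case.

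**The case $\mu<0$.** The known existence results assume that $(\lambda,\mu)$ lies in one of the sets

$$B_0=\Big\{0\le\lambda<\lambda_1,\ \big(1-\tfrac\lambda{\lambda_1}\big)^{N/2}\Sigma+\tfrac\mu2|\Omega|>0\Big\},\qquad C_0=\Big\{\Sigma+\tfrac\mu2e^{-\lambda/\mu}|\Omega|>0\Big\}.$$

- [DHPZ] gives one solution for $N=3$, and for $N=4$ under a further condition.
- Hajaiej, Liu, Song and Zou [HLSZ] and Hajaiej, Liu and Zou [HLZ] obtain a local minimizer and a least energy solution for $N\ge4$.
- He and Pan [HP] obtain these for $N\ge3$, and a second solution of positive energy for $3\le N\le5$. See also Zhang and Han [ZH].

He and Pan leave open whether such a mountain pass solution exists on $B_0\cup C_0$ when $N\ge6$, and whether these parameter sets are optimal. Nonexistence is proved in [DHPZ] when

$$\lambda\ge\lambda_1+a\log a-a,\qquad a:=\tfrac{N-2}2|\mu|.\tag{1.1}$$

**The case $\mu=0$, $N=3$.** Let $\lambda_{BN}\in(0,\lambda_1)$ be the largest $\lambda$ such that $\|u\|^2-\lambda|u|_2^2\ge S|u|_6^2$ on $H_0^1(\Omega)$. A ground state exists exactly for $\lambda_{BN}<\lambda<\lambda_1$ (Brezis–Nirenberg [BN], Druet [D]).

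### New results

**Theorem A.** *Let $N=3$ and $\mu>0$. There is $\lambda_*=\lambda_*(\mu,\Omega)\in\mathbb R$ with the following properties.*

1. *(P) has a ground state if and only if $\lambda\ge\lambda_*$. Moreover, $c(\lambda)=\Sigma$ for $\lambda\le\lambda_*$, and $0<c(\lambda)<\Sigma$ for $\lambda>\lambda_*$.*
2. *There is $\delta>0$ such that (P) has at least two solutions for every $\lambda>\lambda_*-\delta$. One of them has energy in $(\Sigma,\Sigma+c(\lambda))$.*
3. *If $\Omega$ is strictly star-shaped, (P) has no solution for sufficiently negative $\lambda$.*
4. *$\lambda_*(\mu)\to\lambda_{BN}$ as $\mu\to0^+$.*

Thus, in contrast with the case $\mu=0$, a ground state exists at the threshold itself.

**Theorem B.** *Let $N\ge3$ and $\mu<0$. There is $\Lambda=\Lambda(\mu,\Omega)\in\mathbb R$ with the following properties.*

1. *(P) has a solution if and only if $\lambda\le\Lambda$. For $\lambda=\Lambda$ it has exactly one.*
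2. *For $\lambda\le\Lambda$ there is a pointwise smallest solution $u_\lambda$. It is the unique solution of least energy, and $I(u_\lambda)<0$.*
3. *The number $\Theta(\mu)=\Lambda+a-a\log a$ lies in $(0,\lambda_1)$. It tends to $\lambda_1$ as $\mu\to0^-$ and to $0$ as $\mu\to-\infty$.*

In particular, the bound (1.1) is never optimal.

**Theorem C.** *Let $\mu<0$.*

1. *If $3\le N\le5$, (P) has at least two solutions for every $\lambda<\Lambda$.*
2. *If $N\ge6$, (P) has at least two solutions for all $\lambda<\Lambda$ close to $\Lambda$.*
3. *If $N\ge6$ and $\Omega$ is star-shaped, (P) has exactly one solution for all sufficiently negative $\lambda$.*

For sufficiently negative $\lambda$ we have $(\lambda,\mu)\in C_0$. The only solution in Theorem C(3) has negative energy. Hence the mountain pass solution asked for in [HP] does not exist in general.

Two questions are not settled here. In Theorem A we do not find the exact range of $\lambda<\lambda_*$ for which solutions exist. For $N\ge6$ and $\mu<0$ we do not find the exact range of multiplicity.

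**Sources of the methods.** The estimates for a solution plus a bubble follow ideas of [CSS, T], also used in [HP, ZH]. The proof of A(3) adapts the $L^1$ argument of [BN]. The scheme of minimal and second solutions comes from [CR, ABC]. Applying Pohozaev's identity to a difference of solutions is a known route to uniqueness, see [Sc]. A similar change of behaviour at $N=6$ occurs for a forced equation in [NS].

## 2. Preliminaries

Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $u=u_+-u_-$. The functional $I$ is $C^1$, and

$$I(u)-\tfrac12\langle I'(u),u\rangle=\tfrac1N\int u_+^{2^*}+\tfrac\mu2\int u_+^2.\tag{2.1}$$

Testing with $u_-$ shows that critical points are nonnegative. By the Brezis–Kato theorem and elliptic regularity, they lie in $W^{2,q}(\Omega)$ for every $q<\infty$, hence in $C^1(\overline\Omega)$.

Nonzero critical points are positive, and therefore smooth, in $\Omega$. For $\mu>0$ this follows from Vázquez's strong maximum principle, as in [DHPZ, §4]. For $\mu<0$ there is $M>0$ with $f'>-M$ on $(0,\infty)$, so the classical maximum principle and Hopf's lemma give $cd\le u\le Cd$.

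We use the following published results.

**(R1)** [BN, BL] If $N=3$, there is $\alpha=\alpha(\Omega)>0$ such that
$$\|u\|^2\ge S|u|_6^2+2\alpha|u|_{5/2}^2\qquad\text{for all }u\in H_0^1(\Omega).$$

**(R2)** [St, BC] Let $v_n\ge0$ be a Palais–Smale sequence for $\frac12\|v\|^2-\frac1{2^*}\int|v|^{2^*}$ with $v_n\rightharpoonup0$ in $H_0^1(\Omega)$. Along a subsequence, $\|v_n\|^2\to kS^{N/2}$ and the energies tend to $k\Sigma$, for an integer $k\ge0$.

**(R3)** [G, Theorem 3.2] Consider a $C^1$ functional on a complete connected $C^1$ Finsler manifold. If the minimax value over paths joining two points exceeds the values at both points, there is a Palais–Smale sequence at that value.

We also use Hardy's inequality $|\phi/d|_2\le C\|\phi\|$ and Picone's inequality
$$\int|\nabla\phi|^2\ge\int\frac{-\Delta w}{w}\,\phi^2\qquad(0<w\in C^2(\Omega),\ \phi\in C_c^\infty(\Omega)).$$

**Lemma 1.** *Suppose $I(u_n)\to m$ and $I'(u_n)\to0$. Along a subsequence, $u_n\rightharpoonup w$, where $I'(w)=0$ and $m=I(w)+k\Sigma$ for an integer $k\ge0$.*

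*Proof.* For $2<\theta<2^*$ we have $sf(s)-\theta F(s)\ge-C$. Hence $(u_n)$ is bounded, and a weak limit $w$ is a critical point. Compactness of the subcritical embeddings gives $\ell(u_n)\to\ell(w)$ in $L^2$ and $L(u_n)\to L(w)$ in $L^1$.

By the usual Brezis–Lieb splitting of the energy and its derivative [W, Chapter 8], $v_n=u_n-w$ is a Palais–Smale sequence for $\frac12\|v\|^2-\frac1{2^*}\int v_+^{2^*}$ at level $m-I(w)$. Testing with $(v_n)_-$ gives $\|(v_n)_-\|\to0$. Now apply (R2) to $(v_n)_+$. ∎

Assume $0\in\Omega$. Fix $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $0$, and put

$$U_\varepsilon=\chi\,[N(N-2)]^{\frac{N-2}4}\Big(\frac{\varepsilon}{\varepsilon^2+|x|^2}\Big)^{\frac{N-2}2}.$$

The standard estimates [BN] are

$$\|U_\varepsilon\|^2=S^{N/2}+O(\varepsilon^{N-2}),\qquad \int U_\varepsilon^{2^*}=S^{N/2}+O(\varepsilon^N),\qquad \int U_\varepsilon^p\ge c\,\varepsilon^{\frac{N-2}2}.\tag{2.2}$$

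We need two elementary inequalities. First,

$$F(s)\ge\frac{s^{2^*}}{2\cdot2^*}-C\qquad(s\ge0).\tag{2.3}$$

Second, if $p\ge2$ and $A,B\ge0$, then

$$\frac{(A+B)^{p+1}-A^{p+1}-B^{p+1}}{p+1}\ge A^pB+AB^p.\tag{2.4}$$

To prove (2.4), integrate $p(s+t)^{p-1}\ge ps^{p-1}+pt^{p-1}$ over $[0,A]\times[0,B]$.

## 3. Proof of Theorem A

In this section $N=3$ and $\mu>0$.

### 3.1. The Nehari manifold

Let $\mathcal P=\{u\in H_0^1:u_+\ne0\}$. For $u\in\mathcal P$, the function

$$\frac1t\frac{d}{dt}I(tu)=\|u\|^2-t^4\int u_+^6-\lambda\int u_+^2-\mu\int u_+^2\log(t^2u_+^2)$$

decreases strictly from $+\infty$ to $-\infty$ on $(0,\infty)$. Its zero $t_\lambda(u)$ is continuous in $(\lambda,u)$ and tends to $0$ as $\lambda\to+\infty$. Put

$$\Psi_\lambda(u)=\max_{t\ge0}I_\lambda(tu)=I_\lambda(t_\lambda(u)u).$$

Then $\Psi_\lambda(u)$ is continuous in $(\lambda,u)$ and strictly decreasing in $\lambda$. By (2.1) it tends to $0$ as $\lambda\to+\infty$. Moreover $\mathcal N=\{t_\lambda(u)u:u\in\mathcal P\}$, so $c(\lambda)=\inf_{\mathcal P}\Psi_\lambda$. Since $\mathcal P$ is path connected, so is $\mathcal N$.

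We have $sf(s)\le Cs^6$, uniformly for $\lambda$ bounded above. Hence on $\mathcal N$,

$$S|u_+|_6^2\le\|u\|^2\le C|u_+|_6^6\le3C\,I(u).\tag{3.1}$$

Thus $|u_+|_6\ge c>0$ on $\mathcal N$. It follows that $\mathcal N$ is closed and $c(\lambda)>0$. Also, sublevel sets of $I|_{\mathcal N}$ are bounded.

The functional $\Gamma(u)=\langle I'(u),u\rangle$ is $C^1$, with derivative bounded on bounded sets. On $\mathcal N$,

$$\langle\Gamma'(u),u\rangle=-4\int u_+^6-2\mu\int u_+^2\le-c.$$

So $\mathcal N$ is a complete $C^1$ manifold. If $u_n\in\mathcal N$ is bounded and $I'(u_n)-\theta_n\Gamma'(u_n)\to0$, testing with $u_n$ gives $\theta_n\to0$. Therefore Palais–Smale sequences of $I|_{\mathcal N}$ are Palais–Smale sequences of $I$.

Finally, $\Gamma>0$ on small spheres about $0$, and $\Gamma\le2I$ by (2.1). Every path from $0$ to $\{I<0\}$ therefore meets $\mathcal N$. Together with $c(\lambda)=\inf\Psi_\lambda$, this shows that $c(\lambda)$ is the mountain pass level.

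### 3.2. An energy barrier around concentrated functions

For $u\in\mathcal P$ define

$$\tau(u)=S^{1/4}\frac{|u_+|_{5/2}}{|u_+|_6}.$$

This function is continuous and constant on rays. By Hölder's inequality it is bounded.

**Lemma 2.** *With $b(\lambda)=2\mu e^{(\lambda-5\mu)/(4\mu)}$,*

$$\Psi_\lambda(u)\ge\Sigma+\alpha\,\tau(u)^2-b(\lambda)\,\tau(u)^{5/2}\qquad(u\in\mathcal P).\tag{3.2}$$

*Proof.* Maximizing $L(s)s^{-5/2}=\frac12(\lambda-\mu+2\mu\log s)s^{-1/2}$ gives $L(s)\le b(\lambda)s^{5/2}$. Choose $t>0$ so that $w=tu_+$ satisfies $|w|_6=S^{1/4}$. Then $|w|_{5/2}=\tau(u)$, and (R1) gives

$$\Psi_\lambda(u)\ge I(tu)\ge I(w)\ge\tfrac12S^{3/2}-\tfrac16S^{3/2}+\alpha\tau(u)^2-b(\lambda)\tau(u)^{5/2}.\qquad∎$$

Since $U_\varepsilon\le C\varepsilon^{1/2}/|x|$, we have $\int U_\varepsilon^q=O(\varepsilon^{q/2})$ for $1\le q<3$. Also $L(s)\ge-Cs^{3/2}$. Hence, uniformly for bounded $t\ge0$,

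$$I(tU_\varepsilon)\le S^{3/2}\Big(\frac{t^2}2-\frac{t^6}6\Big)+O(\varepsilon^{3/4}).\tag{3.3}$$

By (2.2) and (2.3), $I(tU_\varepsilon)<0$ for large $t$, uniformly for small $\varepsilon$. Consequently,

$$\limsup_{\varepsilon\to0}\Psi_\lambda(U_\varepsilon)\le\Sigma,\qquad \tau(U_\varepsilon)\to0.\tag{3.4}$$

### 3.3. Proof of A(1)

By (3.4), $c(\lambda)\le\Sigma$ for every $\lambda$. By the properties of $\Psi_\lambda$, the set $\{\lambda:c(\lambda)<\Sigma\}$ is open, nonempty and closed under increasing $\lambda$. It is bounded below by (3.2), because $\tau$ is bounded and $b(\lambda)\to0$ as $\lambda\to-\infty$. So it equals $(\lambda_*,\infty)$ for some $\lambda_*\in\mathbb R$.

*The case $\lambda>\lambda_*$.* Ekeland's principle gives a Palais–Smale sequence at level $c(\lambda)\in(0,\Sigma)$. In Lemma 1 we have $I(w)\ge0$ by (2.1). Hence $k=0$, and $w$ is a ground state.

*The case $\lambda<\lambda_*$.* A ground state $u$ would satisfy $\Psi_{\lambda_*}(u)<\Psi_\lambda(u)=\Sigma$. This contradicts $c(\lambda_*)=\Sigma$.

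*The case $\lambda=\lambda_*$.* Take ground states $u_n$ at parameters decreasing to $\lambda_*$, all less than $\lambda_*+1$. Their energies are below $\Sigma$, so (3.2) gives
$$\tau(u_n)\ge\big(\alpha/b(\lambda_*+1)\big)^2.$$
By (3.1), $(u_n)$ is bounded and $|u_n|_{5/2}\ge c>0$. A weak limit $u$ is therefore nonzero, and it solves (P) at $\lambda_*$. By (2.1) and Fatou's lemma, $I_{\lambda_*}(u)\le\Sigma=c(\lambda_*)$. So $u$ is a ground state. ∎

### 3.4. Proof of A(2)

The second solution is a mountain pass on $\mathcal N$ between a ground state and a bubble. The next lemma bounds its level.

**Lemma 3.** *If $u$ solves (P), then for all small $\varepsilon$,*
$$\sup_{s,t\ge0}I(su+tU_\varepsilon)<I(u)+\Sigma.$$

*Proof.* By (2.2) and (2.3), there is $R$ independent of small $\varepsilon$ such that the energy is negative for $s+t\ge R$. So we may assume $s,t\le R$.

The function $\ell$ is convex on $[0,\infty)$ and $\ell(0)=0$. Hence $\ell(A+B)\ge\ell(A)+\ell(B)$. Integrating in $B$ and adding (2.4) gives

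$$F(A+B)\ge F(A)+F(B)+f(A)B+AB^5.$$

Using $\int\nabla u\cdot\nabla U_\varepsilon=\int f(u)U_\varepsilon$, we get

$$I(su+tU_\varepsilon)\le I(su)+I(tU_\varepsilon)+t\int\big(sf(u)-f(su)\big)U_\varepsilon-st^5\int uU_\varepsilon^5.$$

Put $\omega(s)=|sf(u)-f(su)|_\infty$. This function is continuous, and $\omega(1)=0$. Since $u\ge c>0$ on $\operatorname{supp}\chi$, (2.2) and (3.3) give

$$I(su+tU_\varepsilon)\le\Big[I(su)+S^{3/2}\Big(\frac{t^2}2-\frac{t^6}6\Big)\Big]+\varepsilon^{1/2}\big(C\omega(s)-cst^5\big)+C\varepsilon^{3/4}.$$

The square bracket attains its maximum $I(u)+\Sigma$ only at $(1,1)$. On a small fixed neighbourhood of $(1,1)$, the coefficient of $\varepsilon^{1/2}$ is at most $-c/2$. Outside that neighbourhood, the bracket is below its maximum by a fixed amount. The claim follows in both cases. ∎

*The case $\lambda\ge\lambda_*$.* Let $u$ be a ground state. Fix
$$0<r<\min\{\tau(u),(\alpha/2b(\lambda))^2\},\qquad \beta=\alpha r^2/2.$$
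By (3.2),

$$\Psi_\lambda\ge\Sigma+\beta\quad\text{on }\{\tau=r\}.\tag{3.5}$$

By (3.4) and Lemma 3, we can fix $U=U_\varepsilon$ with $\tau(U)<r$ and

$$\max\{\Psi_\lambda(u),\Psi_\lambda(U)\}<\Sigma+\beta,\qquad \max_{0\le\theta\le1}\Psi_\lambda\big((1-\theta)u+\theta U\big)<\Sigma+c(\lambda).\tag{3.6}$$

Let $m$ be the minimax value of $I$ over paths in $\mathcal N$ joining $t_\lambda(u)u$ to $t_\lambda(U)U$. Every such path meets $\{\tau=r\}$. The radial projection onto $\mathcal N$ of the segment in (3.6) is one such path. Hence

$$\Sigma+\beta\le m<\Sigma+c(\lambda)\le2\Sigma.$$

By (R3) and Lemma 1, $m=I(w)+k\Sigma$ for a critical point $w$. Since $m$ is not a multiple of $\Sigma$, we have $w\ne0$. Then $I(w)\ge c(\lambda)$, which forces $k=0$. So $w$ is a solution of energy $m>\Sigma\ge I(u)$.

*The case of $\lambda$ slightly below $\lambda_*$.* Fix $u,r,\beta,U$ as above for the parameter $\lambda_*$. Inequality (3.5) persists for all $\lambda<\lambda_*$ by monotonicity. Since $c(\lambda)=\Sigma$ there, (3.6) persists for $\lambda\in(\lambda_*-\delta,\lambda_*)$ by continuity, for some $\delta>0$. The preceding argument gives a solution with energy in $[\Sigma+\beta,2\Sigma)$.

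For the other solution, minimize $I$ on the closed set $\mathcal N\cap\{\tau\ge r\}$. The infimum $m_0$ satisfies $m_0\le\Psi_\lambda(u)<\Sigma+\beta$. By (3.5), minimizing sequences eventually lie in the relatively open set $\{\tau>r\}$. Ekeland's principle therefore gives a Palais–Smale sequence at level $m_0$ with $\tau>r$. By (3.1) its weak limit is nonzero. By Lemma 1 this limit is a solution of energy at most $m_0<\Sigma+\beta$. ∎

### 3.5. Proof of A(3)

Assume $x\cdot n\ge c>0$ on $\partial\Omega$, where $n$ is the outer normal. If $u$ is a solution, then $v=e^{\lambda/(2\mu)}u$ satisfies

$$-\Delta v=\kappa v^5+\mu v\log v^2,\qquad\kappa=e^{-2\lambda/\mu}.$$

We show that $\kappa$ is bounded. All constants below depend only on $\mu$ and $\Omega$.

Pohozaev's identity reads

$$\tfrac12\int_{\partial\Omega}(x\cdot n)|\partial_nv|^2+\tfrac{3\mu}2\int v^2=\mu\int v^2\log v^2.$$

So $A:=\int v^2(\log v^2)_+$ is positive, and $\int_{\partial\Omega}|\partial_nv|^2+\int v^2\le CA$.

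Put $\rho=\kappa v^5+\mu v(\log v^2)_+$. Integrate the equation and use $s(\log s^2)_-\le Cs^{9/10}$. This gives

$$\int\rho=\int_{\partial\Omega}|\partial_nv|+\mu\int v(\log v^2)_-\le C\big(A^{1/2}+A^{9/20}\big).\tag{3.7}$$

Since $-\Delta v\le\rho$, the function $v$ is bounded by the Newtonian potential of $\rho$. As $|x|^{-1}\in L^{5/2}_{\rm loc}(\mathbb R^3)$, we get $|v|_{5/2}\le C\int\rho$. Therefore

$$A\le C\int v^{5/2}\le C\big(A^{5/4}+A^{9/8}\big),$$

which implies $A\ge c>0$. Now (3.7) gives $\int\rho\le CA$, and so

$$\kappa A\le C\kappa\int v^5\le C\int\rho\le CA.$$

Hence $\kappa\le C$, which is a lower bound on $\lambda$. ∎

### 3.6. Proof of A(4)

Let $\lambda_{BN}<\lambda<\lambda_1$. There is $u\ge0$ with $0<\|u\|^2-\lambda|u|_2^2<S|u|_6^2$. For $\mu=0$, the maximum of the energy on the ray through $u$ is less than $\Sigma$. Since $s^2(\log s^2-1)\ge-1$, the logarithmic term raises this maximum by at most $\mu|\Omega|/2$. So $\lambda_*(\mu)<\lambda$ for small $\mu$.

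Let $0<\lambda<\lambda_{BN}$, and put $\alpha'=\alpha(1-\lambda/\lambda_{BN})$. A convex combination of (R1) and the inequality defining $\lambda_{BN}$ gives

$$\|u\|^2-\lambda|u|_2^2\ge S|u|_6^2+2\alpha'|u|_{5/2}^2.$$

Since $b(0)\le2\mu$, the proof of Lemma 2 now yields $\Psi_\lambda\ge\Sigma+\alpha'\tau^2-2\mu\tau^{5/2}$. Because $\tau$ is bounded, this is at least $\Sigma$ for small $\mu$. So $\lambda_*(\mu)\ge\lambda$ for small $\mu$. ∎

## 4. Proof of Theorem B

From now on $\nu=-\mu>0$. Then $\ell$ is concave on $[0,\infty)$, and $2\nu=(p-1)a$. Let $\varphi_1>0$ be the first Dirichlet eigenfunction, with maximum $1$.

A *supersolution* at $\lambda$ is a function $z\in C^2(\Omega)\cap C(\overline\Omega)$ with $z>0$ and $-\Delta z\ge f_\lambda(z)$ in $\Omega$.

### 4.1. Minimal solutions

**Lemma 4.** *If a supersolution exists at $\lambda$, then there is a solution $u_\lambda$ lying below every supersolution. It satisfies $u_\lambda\ge t_0\varphi_1$, where $t_0=e^{(\lambda-\lambda_1)/(2\nu)}$.*

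*Proof.* Choose $M>0$ so that $f(s)+Ms$ is increasing on $[0,\infty)$. Let $z$ be a supersolution. By Hopf's lemma there is a largest $t>0$ with $z\ge t\varphi_1$. Then

$$(-\Delta+M)z\ge f(t\varphi_1)+Mt\varphi_1\ge(\lambda-2\nu\log t+M)\,t\varphi_1.$$

The maximum principle gives $z\ge\frac{\lambda-2\nu\log t+M}{\lambda_1+M}\,t\varphi_1$. By maximality of $t$, it follows that $t\ge t_0$.

The function $t_0\varphi_1$ is a subsolution. Start from it and iterate $v\mapsto(-\Delta+M)^{-1}(f(v)+Mv)$. The iterates increase and stay below every supersolution. They converge to the required solution. ∎

Put $H(y)=e^y-1-y\ge0$. Direct substitution gives

$$\frac{f_\lambda(s)}s=\theta+aH\Big(\log\frac{s^{p-1}}a\Big),\qquad\theta:=\lambda+a-a\log a.\tag{4.1}$$

If $\theta\le0$, the constant $a^{1/(p-1)}$ is a supersolution. If a solution exists, testing with $\varphi_1$ gives $\theta<\lambda_1$, because the solution is not constant. Hence

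$$\Lambda:=\sup\{\lambda:\text{a supersolution exists at }\lambda\}$$

is finite. A supersolution at $\lambda$ is also one at every smaller parameter. So $u_\lambda$ exists for all $\lambda<\Lambda$ and increases with $\lambda$. There is no solution for $\lambda>\Lambda$.

### 4.2. Convexity in the variable $\log u$

For a solution $u$ at $\lambda$, define

$$Q_u(\phi)=\int\big(|\nabla\phi|^2-f_\lambda'(u)\phi^2\big),\qquad\sigma(u)=\min_{\phi\in H_0^1,\ |\phi|_2=1}Q_u(\phi).$$

The potential satisfies $-M\le f'(u)\le C(1+|\log d|)$, so it belongs to every $L^q$ with $q<\infty$. Thus the minimum is attained by an eigenfunction $\psi\in C^1(\overline\Omega)\cap C^\infty(\Omega)$ with $cd\le\psi\le Cd$. Also $Q_u(\phi)\ge\frac12\|\phi\|^2-C|\phi|_2^2$. So $Q_u$ is coercive on $H_0^1$ whenever $\sigma(u)>0$.

The function $f$ is neither convex nor concave. However, $f(e^w)e^{-w}=\lambda+h(w)$, where

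$$h(w)=e^{(p-1)w}-2\nu w$$

is strictly convex.

**Lemma 5.** *Let $u$ and $z$ be solutions at $\lambda$ and $\lambda'\ge\lambda$, with $z\ge u$ and $z\not\equiv u$. Then $\sigma(u)>0$. If $\lambda'=\lambda$, then also $I(z)>I(u)$.*

*Proof.* We use the following fact. Suppose $y\in H_0^1\cap C^2(\Omega)$, $k\in L^2$, and $R:=-\Delta y-k\ge0$. Approximation by nonnegative test functions and Fatou's lemma give

$$\int(\nabla y\cdot\nabla\phi-k\phi)\ge\int R\phi\qquad(0\le\phi\in H_0^1).\tag{4.2}$$

Put $w=\log u$ and $\zeta=\log(z/u)\ge0$. Both $\zeta$ and $u\nabla\zeta$ are bounded, so $u\zeta\in H_0^1$. The two equations read

$$-\Delta w-|\nabla w|^2=\lambda+h(w),\qquad-\Delta(w+\zeta)-|\nabla(w+\zeta)|^2=\lambda'+h(w+\zeta).$$

Subtract them and use $f_\lambda'(u)=\lambda+h(w)+h'(w)$. This gives

$$\big(-\Delta-f_\lambda'(u)\big)(u\zeta)=u\Big[|\nabla\zeta|^2+\lambda'-\lambda+h(w+\zeta)-h(w)-h'(w)\zeta\Big].$$

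The right side is nonnegative and not identically zero. Applying (4.2) with $\phi=\psi$ gives $\sigma(u)\int u\zeta\psi>0$. So $\sigma(u)>0$.

Now let $\lambda'=\lambda$. The path $z_t=ue^{t\zeta}$, $0\le t\le1$, is $C^1$ in $H_0^1$ and joins $u$ to $z$. The two equations above give

$$-\Delta z_t-f(z_t)=z_t\Big[t(1-t)|\nabla\zeta|^2+(1-t)h(w)+th(w+\zeta)-h(w+t\zeta)\Big].$$

For $0<t<1$ the right side is nonnegative, and it is positive where $\zeta>0$. By (4.2),
$$\frac d{dt}I(z_t)=\langle I'(z_t),\zeta z_t\rangle>0.\qquad∎$$

### 4.3. Proof of B(1) and B(2)

Let $\lambda<\Lambda$. Lemma 5, with $z=u_{\lambda'}$ and $\lambda<\lambda'<\Lambda$, gives $\sigma(u_\lambda)>0$. We have

$$s^2f'(s)-sf(s)=(p-1)(s^{p+1}-as^2).$$

So the inequality $Q_{u_\lambda}(u_\lambda)\ge0$ says that

$$\int u_\lambda^{p+1}\le a\int u_\lambda^2.\tag{4.3}$$

Thus $(u_\lambda)$ is bounded in $L^{p+1}$. As $\lambda\uparrow\Lambda$, it increases to some $u\in L^{p+1}$. By dominated convergence, $f_\lambda(u_\lambda)\to f_\Lambda(u)$ in $L^{(p+1)/p}\subset H^{-1}$. Hence $u_\lambda\to u$ in $H_0^1$, and $u$ is a solution at $\Lambda$. It lies below every solution at $\Lambda$, so $u=u_\Lambda$. Inequality (4.3) passes to the limit.

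By (2.1) and (4.3),
$$I(u_\lambda)\le-\frac\nu N\int u_\lambda^2<0\qquad(\lambda\le\Lambda).$$
By Lemma 5, every other solution has strictly larger energy. This proves B(2).

We next claim that

$$\sigma(u_\Lambda)\le0.\tag{4.4}$$

Suppose instead that $\sigma=\sigma(u_\Lambda)>0$, and write $u=u_\Lambda$. Since $\ell$ is concave and $s^{p-1}$ is uniformly continuous on bounded sets,

$$f(u+t\psi)\le f(u)+tf'(u)\psi+o(t)\psi\qquad(t\downarrow0),$$

uniformly in $\Omega$. For small $t>0$, the function $z=u+t\psi$ therefore satisfies

$$-\Delta z-f_\Lambda(z)\ge\tfrac12t\sigma\psi\ge\eta z$$

for some $\eta>0$. So $z$ is a supersolution at $\Lambda+\eta$, a contradiction.

By (4.4) and Lemma 5, there is no second solution at $\Lambda$. This proves B(1). ∎

### 4.4. Proof of B(3)

A solution exists at $\Lambda$, so $\Theta<\lambda_1$ by §4.1.

For $0<t<\lambda_1$, let $\omega_t\ge1$ solve $-\Delta\omega_t=t\omega_t$ with $\omega_t=1$ on $\partial\Omega$. Using $a^{1/(p-1)}\omega_t$ as a supersolution in (4.1) gives

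$$\Theta\ge t-a\max_{\overline\Omega}H\big((p-1)\log\omega_t\big).$$

As $t\to0$ we have $\omega_t=1+O(t)$, so the maximum is $O(t^2)$. Hence $\Theta>0$. Letting $a\to0$ and then $t\uparrow\lambda_1$ shows that $\Theta\to\lambda_1$ as $\mu\to0^-$.

Finally, put $y=\log(u_\Lambda^{p-1}/a)$. By (4.1) and Picone's inequality,

$$-\Delta y\ge(p-1)\Theta,\qquad a\int H(y)\phi^2\le\int|\nabla\phi|^2\quad(\phi\in C_c^\infty(\Omega)).$$

Since $H(y)\ge c\min\{y^2,|y|\}$, we get $y\to0$ in $L^1_{\rm loc}$ as $a\to\infty$. For a fixed nonzero test function $\phi\ge0$,

$$0<(p-1)\Theta\int\phi\le-\int y\,\Delta\phi\to0.$$

So $\Theta\to0$ as $\mu\to-\infty$. ∎

## 5. Proof of Theorem C(1) and C(2)

For $\lambda\le\Lambda$ and $u=u_\lambda$, put

$$G(x,t)=F(u+t)-F(u)-f(u)t,\qquad J_\lambda(v)=\tfrac12\|v\|^2-\int G(x,v_+).$$

For $v\ge0$ we have $J_\lambda(v)=I(u+v)-I(u)$.

**Lemma 6.** *Let $\lambda<\Lambda$. Suppose some $0\le e\in H_0^1$ satisfies $J_\lambda(e)<0$ and $\max_{0\le t\le1}J_\lambda(te)<\Sigma$. Then (P) has a second solution.*

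*Proof.* Since $\ell$ is concave and $u$ is bounded, for every $\eta>0$ we have

$$G(x,t)\le\tfrac12f'(u)t^2+\eta t^2+C_\eta t^{2^*}\qquad(t\ge0).$$

As $Q_u$ is coercive, $J_\lambda(v)\ge c\|v\|^2-C\|v\|^{2^*}$. The mountain pass theorem gives a Palais–Smale sequence $(v_n)$ for $J_\lambda$ at a level $m\in(0,\Sigma)$.

Testing with $(v_n)_-$ gives $\|(v_n)_-\|\to0$. So $u+(v_n)_+$ is a Palais–Smale sequence for $I$ at level $I(u)+m$. Lemma 1 gives a solution $w\ge u$ with

$$I(u)+m=I(w)+k\Sigma.$$

By B(2), $I(w)\ge I(u)$, so $k=0$. Hence $I(w)>I(u)$, and $w\ne u$. ∎

**Proof of C(1).** Let $3\le N\le5$, so that $p>2$. By (2.2) and (2.3), there is $R>1$ with $J_\lambda(RU_\varepsilon)<0$ for all small $\varepsilon$. Inequality (2.4) and the bound $\ell'(s)\ge-C(1+\log(1+s))$ give

$$G(x,t)\ge\frac{t^{2^*}}{2^*}+ut^p-Ct^2\big(1+\log(1+t)\big).$$

For $N=3,4,5$, the integral $\int U_\varepsilon^2$ is $O(\varepsilon)$, $O(\varepsilon^2|\log\varepsilon|)$ and $O(\varepsilon^2)$ respectively. In each case
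$$|\log\varepsilon|\int U_\varepsilon^2=o\big(\varepsilon^{(N-2)/2}\big).$$
Hence, uniformly for $0\le t\le R$,

$$J_\lambda(tU_\varepsilon)\le S^{N/2}\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)-ct^p\varepsilon^{\frac{N-2}2}+o\big(\varepsilon^{\frac{N-2}2}\big).$$

Treating $t\le\frac12$ and $t\ge\frac12$ separately, we see that the maximum is less than $\Sigma$ for small $\varepsilon$. Apply Lemma 6 with $e=RU_\varepsilon$. ∎

**Proof of C(2).** Let $u=u_\Lambda$, with first eigenpair $(\sigma,\psi)$ and $|\psi|_2=1$. On bounded subsets of $(0,\infty)$ we have $|f''(s)|\le C/s$. Taylor's formula and dominated convergence therefore give

$$J_\Lambda(t\psi)=\frac\sigma2t^2-\frac{t^3}6\int f''(u)\psi^3+o(t^3)\qquad(t\downarrow0).$$

We claim that this is negative for small $t>0$. By (4.4), only the case $\sigma=0$ needs an argument.

Put $\xi=\psi/u$. The functions $u\xi^2$ and $u\xi^3$ lie in $H_0^1$. Test the equation for $\psi$ with $u\xi^2$, test the equation for $u$ with $u\xi^3$, and subtract. This gives

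$$\int\big((p-1)u^{p-1}-2\nu\big)u^2\xi^3=2\int u^2\xi|\nabla\xi|^2\ge0.$$

Since $p>1$, it follows that

$$\int f''(u)\psi^3=\int\big(p(p-1)u^{p-1}-2\nu\big)u^2\xi^3>0.$$

This proves the claim.

Fix $t_1>0$ such that $J_\Lambda(t\psi)<0$ for $0<t\le t_1$. Since $u_\lambda\to u_\Lambda$ in $H_0^1$, we have $J_\lambda(t\psi)\to J_\Lambda(t\psi)$ uniformly on $[0,t_1]$ as $\lambda\uparrow\Lambda$. So Lemma 6 applies with $e=t_1\psi$ for all $\lambda<\Lambda$ close to $\Lambda$. ∎

## 6. Proof of Theorem C(3)

Let $N\ge6$, so that $1<p\le2$, and assume $x\cdot n\ge0$ on $\partial\Omega$. The substitution $u=e^{\lambda/(2\nu)}v$ turns (P) into

$$-\Delta v=\tilde f(v):=\kappa v^p+\ell_0(v),\qquad\ell_0(s)=-2\nu s\log s,\qquad\kappa=e^{(p-1)\lambda/(2\nu)}.$$

We must prove uniqueness for small $\kappa$. All constants below are independent of small $\kappa$ and of the solutions considered.

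For small $\kappa$, the constant $2$ is a supersolution. By Lemma 4 and elliptic estimates, the minimal solution $v$ satisfies

$$cd\le e^{-\lambda_1/(2\nu)}\varphi_1\le v\le2,\qquad|\nabla v|\le C.\tag{6.1}$$

Write an arbitrary solution as $v+z$ with $z\ge0$. Then

$$-\Delta z=g(x,z),\qquad g(x,t)=\tilde f(v+t)-\tilde f(v).$$

Put $y=\min\{z,1\}$. We prove two opposite estimates relating $\|y\|$ and $|z|_2$.

**Step 1: $\|y\|^2\le C\kappa\int z^2$.**

Let $Q_0(\phi)=\int(|\nabla\phi|^2-\ell_0'(v)\phi^2)$. Since $-\Delta v/v\ge\ell_0'(v)+2\nu$, Picone's inequality gives $Q_0(\phi)\ge2\nu|\phi|_2^2$. Since $|\ell_0'(v)|\le C/d$, Hardy's inequality gives $Q_0(\phi)\ge\frac12\|\phi\|^2-C|\phi|_2^2$. Together these yield

$$Q_0(\phi)\ge c\|\phi\|^2\qquad(\phi\in H_0^1).$$

The function $\ell_0$ is concave, and it is decreasing on $[1,\infty)$. Therefore

$$\ell_0(v+z)-\ell_0(v)\le\ell_0(v+y)-\ell_0(v)\le\ell_0'(v)y.$$

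Since $p\le2$ and $v\le2$,

$$\big((v+z)^p-v^p\big)y\le2(2+z)zy\le6z^2.$$

Testing the equation for $z$ with $y$ now gives $Q_0(y)\le6\kappa\int z^2$. This proves Step 1.

**Step 2: $\int z^2\le C\|y\|^2$.**

Let $\tilde G(x,t)=\int_0^tg(x,s)\,ds$. Then $\nabla_x\tilde G=(g-\tilde f'(v)t)\nabla v$. The function $x\mapsto\tilde G(x,z(x))$ vanishes on $\partial\Omega$, and it is Lipschitz because $\tilde f'(v)z$ is bounded. Also $z\in W^{2,q}\cap C^1(\overline\Omega)$. So we may multiply the equation by $x\cdot\nabla z$ and integrate by parts. This gives the Pohozaev identity

$$0\le\tfrac12\int_{\partial\Omega}(x\cdot n)|\partial_nz|^2=\int\Pi(x,z),\tag{6.2}$$

where

$$\Pi(x,t)=N\tilde G-\tfrac{N-2}2\,tg+(x\cdot\nabla v)\big(g-\tilde f'(v)t\big).$$

We claim that

$$\Pi(x,t)\le-t^2+C\,\frac{\min\{t,1\}^2}{d(x)}\qquad(t\ge0).\tag{6.3}$$

*For $t\le1$.* On $[v(x),3]$ we have $|\tilde f'|+|\tilde f''|\le C/d(x)$ by (6.1). Taylor's formula gives $|\Pi|\le Ct^2/d$. Since $d$ is bounded, (6.3) follows.

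*For $t\ge1$.* Because $p\le2$, we have, uniformly in $x$ and $\kappa\le1$,

$$g=\kappa t^p-2\nu t\log t+O(t),\qquad\tilde G=\frac{\kappa t^{p+1}}{p+1}-\nu t^2\log t+O(t^2).$$

The terms in $t^{p+1}$ cancel in $\Pi$, since $\frac N{p+1}=\frac{N-2}2$. Moreover $|g|\le Ct^2$, and
$$|\tilde f'(v)|\,t\le t^2+|\tilde f'(v)|^2\le t^2+C/d.$$
Hence

$$\Pi\le-2\nu t^2\log t+Ct^2+C/d.$$

The function $(C+1)t^2-2\nu t^2\log t$ is bounded above, so (6.3) holds in this case too.

Combining (6.2), (6.3) and Hardy's inequality gives

$$\int z^2\le C\int\frac{y^2}d\le C\|y\|^2.$$

**Conclusion.** Steps 1 and 2 give $\int z^2\le C\kappa\int z^2$. For small $\kappa$ this forces $z=0$. ∎
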